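\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\CO{{\mathcal O}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cI{{\mathcal I}}
\newcommand\cN{{\mathcal N}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Khovanskii-Finite Valuations and Zero-Cycles]{Khovanskii-Finite Valuations, Zero-Cycles, and Set-Theoretic Complete Intersections}
\author{Claude}
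\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,L)$ be a smooth polarized variety of dimension $n$ in characteristic zero. We prove that a point of $X$ is the set-theoretic intersection of $n$ hypersurface sections if and only if $L^n$ is a multiple of that point in the rational Chow group, and we prove the analogous statement for finite sets. This is a projective counterpart of a theorem of Murthy. The hypersurfaces can be chosen to define a smooth flag, and we deduce that the same condition characterizes the centers of Khovanskii-finite valuations. Our results answer questions of Anderson--K\"uronya--Lozovanu and of Barlow, and determine which smooth varieties have a projective embedding with a maximal tropical prime cone.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and Motivation}
Throughout, $\KK$ is an algebraically closed field of characteristic zero, $X$ is a smooth irreducible projective variety of dimension $n\geq1$ over $\KK$, and $L$ is an ample line bundle of degree $d$ on $X$. We write line bundles additively and set $R=\bigoplus_{k\geq0}H^0(X,kL)$. Following N.~Ilten and M.~Wrobel \cite{IW}, we call a valuation $\nu$ on $R$ \emph{Khovanskii-finite} if its value semigroup $S(R,\nu)$ is finitely generated. A full rank homogeneous valuation with this property yields a finite Khovanskii basis \cite{KM}, a toric degeneration \cite{And}, and over $\mathbb C$ an integrable system \cite{HK}. One would like to know when such a valuation exists.

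For curves, the answer is that some section of a power of $L$ must vanish at only one point; see \cite[Theorem 3.5]{IW} for the case of singular rational curves. In higher dimensions, D.~Anderson, A.~K\"uronya, and V.~Lozovanu construct a Khovanskii-finite valuation when a suitable linear space of codimension $n$ meets $X$ in only one point \cite{AKL}. They regard this hypothesis as restrictive, and end their paper by asking which smooth varieties have such a one-point linear section in some embedding.

There is an evident obstruction. If $n$ hypersurface sections meet only at $p$, then $L^n$ is a multiple of $[p]$ in $\CH_0(X)_\QQ$. We will show that there is no other.

\subsection{Results}
Call a finite set $\Sigma\subset X$ a \emph{set-theoretic complete intersection} if it is the common zero locus of $n$ homogeneous elements of $R$. Equivalently, $\Sigma$ is a fiber of a finite morphism $X\to\PP^n$ given by a power of $L$.

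\begin{theorem}[See Theorem \ref{thm:cycles}]\label{thm:main1}
A nonempty finite set $\{p_1,\ldots,p_r\}\subset X$ is a set-theoretic complete intersection if and only if
\[
L^n=a_1[p_1]+\cdots+a_r[p_r]\qquad\text{in }\CH_0(X)_\QQ
\]
for some positive rational numbers $a_i$. In that case, the equations $f_1,\ldots,f_n$ may be chosen so that $V(f_1,\ldots,f_i)$ is smooth for every $i<n$.
\end{theorem}

A parameter count does not predict this. On a surface with $K_X\cdot L>0$, the curves in $|kL|$ have far fewer moduli than their genus when $k$ is large. The theorem nevertheless produces one on which a prescribed divisor class is torsion.

Our second result says that the hypothesis of \cite{AKL}, for a power of $L$, is necessary for the existence of any Khovanskii-finite valuation of full rank, whether or not it comes from a flag.

\begin{theorem}[See Theorem \ref{thm:kf}]\label{thm:main2}
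For a point $p\in X$, the following are equivalent:
\begin{enumerate}
\item $R$ has a Khovanskii-finite full rank homogeneous valuation centered at $p$.
\item $L^n=d[p]$ in $\CH_0(X)_\QQ$.
\item $p$ is a set-theoretic complete intersection.
\item Some full flag of smooth subvarieties ending in $p$ has a finitely generated value semigroup, and its Newton--Okounkov body is a simplex.
\end{enumerate}
\end{theorem}

\begin{corollary}[See Corollary \ref{cor:examples}]
These conditions hold for every $L$ and every $p$ if $X$ is rationally connected, for example if $X$ is Fano. They hold for every $L$ and some $p$ if $X$ is a K3 surface or an abelian variety.
\end{corollary}

\subsection{Connections to Tropical Geometry and to Algebraic Cycles}
K.~Kaveh and C.~Manon ask for an embedding of a given projective variety whose tropicalization has a prime cone of maximal dimension \cite[Problem 1]{KM}. Ilten and Wrobel showed that passing to multiples of a given polarization does not always suffice \cite{IW}. For smooth varieties, Corollary \ref{cor:tropical} determines exactly when it does.

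On a smooth \emph{affine} variety, a point is a complete intersection if and only if its class in $\CH_0$ vanishes. This is a theorem of M.~P.~Murthy \cite{Mur}, preceded for surfaces by \cite{MS}. In the projective case, R.~Barlow, building on work of Severi and Samuel, expressed rational equivalences as \emph{differences} of complete intersections \cite[Theorem 2.1]{Bar}. She deduced that if $\CH_0(X)=\ZZ$, then a multiple of each point is cut out on $X$ by a cycle of the ambient projective space. Roitman had found effective cycles of this kind for complete intersections with $p_g=0$, and Barlow asked whether these are the only varieties for which that is possible \cite[3.7, 3.8]{Bar}. By Theorem \ref{thm:main1}, it is possible at every point whenever $\CH_0(X)=\ZZ$.

We borrow from the affine theory \cite{Mur,BS} the strategy of proving an addition principle and a subtraction principle. Their proofs here are different, since the degree constraints on homogeneous equations rule out the usual operations on projective modules.

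\subsection{Organization}
The core of the paper is \S\ref{sec:surfaces}, where we prove both principles on surfaces. To subtract, we first construct a curve with the desired property on a blowup of $X$, and then descend to $X$. In each step the obstruction lies in a connected algebraic group, so that all of its multiples have representatives of bounded degree; this is what allows us to remove it. In \S\ref{sec:cycles} we prove a moving lemma and obtain Theorem \ref{thm:main1} by induction on $n$. Valuations are treated in \S\ref{sec:val}.

\section{Cycles on Surfaces}\label{sec:surfaces}
\subsection{Preliminaries}
In \S\ref{sec:surfaces} and \S\ref{sec:cycles} we replace $L$ by a power and assume that it is the hyperplane class of a fixed embedding. A \emph{form} is the restriction to $X$ of a homogeneous polynomial; every section of $tL$ is a form once $t$ is large. A \emph{cycle} is a zero-cycle with rational coefficients, and we identify finite sets with reduced cycles. The letter $A$ always denotes a nonzero effective cycle. We apply Bertini's theorem freely, also to affine spaces of sections by way of their linear spans.

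\begin{definition}
A \emph{smooth complete intersection curve} is a curve $V(f_1,\ldots,f_{n-1})\subset X$, where the $f_i$ are forms and each scheme $V(f_1,\ldots,f_i)$ is smooth. We write $A\in\cC(X)$ if a positive multiple of $A$ is the divisor of a form on such a curve.
\end{definition}

For the rest of this section, $X$ is a surface.

\begin{definition}
Let $C$ be an effective Cartier divisor on a projective surface $Y$, and $M$ a line bundle on $Y$. We say that \emph{$M$ cuts out $A$ on $C$} if $A$ is supported at smooth points of $C$, and a positive multiple of $A$ is the zero scheme of a section of $sM|_C$ for some $s>0$. If $Y=X$, $C\in|tL|$, and $M=L$, we then say that $A$ has \emph{bidegree} $(t,s)$.
\end{definition}

\begin{lemma}\label{lem:lift}
Suppose that $A$ has bidegree $(t,s)$ on a curve $C\subset X$. For every $N$ exceeding a bound that depends only on $t$, the cycle $A$ has bidegree $(Ns,t)$ on a smooth curve $C'$ tangent to $C$ along $A$. Away from $A$, we may require $C'$ to avoid a given finite set and to be transversal to a given reduced curve. In particular, $A\in\cC(X)$.
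\end{lemma}
\begin{proof}
Let $g$ be the given section of $sL|_C$. Take $N\geq2$ so large that $(Ns-t)L$ is very ample with vanishing $H^1$. Then $g^N$ lifts to $X$, and we let $C'$ be the divisor of a general lift. The lifts have no common zeros outside $A$. At a point of $A$ we may add to a lift a local equation of $C$, so $C'$ is smooth there. It is tangent to $C$ because $N\geq2$. Bertini's theorem gives the remaining properties, and the equation of $C$ cuts out $A$ on $C'$.
\end{proof}

The next lemma is our basic means of discarding unwanted zeros.

\begin{lemma}\label{lem:exchange}
Let $Y$ be a smooth projective surface, $C=\sum C_j$ a reduced curve, and $D=\sum e_jC_j$ with positive integers $e_j$. For a smooth point $q\in C_j$ of $C$ put $e_q=e_j$, and write $eZ=\sum e_qn_q\,q$ if $Z=\sum n_q\,q$. Let $H$ be a smooth irreducible curve meeting $C$ transversally in $B\sqcup B'$, and let $A$ be an integral cycle on the smooth locus of $C\setminus H$. Suppose that a line bundle $M$ satisfies:
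\begin{enumerate}
\item $M|_C\cong\CO_C(A+2B+B')$ and $M|_H\cong\CO_H(2eB+eB')$;
\item $\sum_{q\in B'}(e_q-1)>2H^2+K_Y\cdot H$;
\item $M-C-2H$ is globally generated and has vanishing $H^1$.
\end{enumerate}
Then $2eA$ is the zero scheme of a section of $2(D-H)$ on a curve $C'\in|M|$. This curve is smooth along $A$, where it meets $C$ with the multiplicities of $A$.
\end{lemma}
\begin{proof}
Let $f,h$ be local equations of $C,H$. Let $\cI$ be the ideal sheaf that equals $(h^2,f^{2e_q})$ at $q\in B$, equals $(h,f^{e_q})$ at $q\in B'$, and is trivial elsewhere. Restriction to $C+H$ gives an exact sequence
\[
0\to\cI'(-C-H)\to\cI\to\CO_C(-2B-B')\oplus\CO_H(-2eB-eB')\to0,
\]
where $\cI'$ equals $(h,f^{2e_q-1})$ at $q\in B$ and is trivial elsewhere. By (1), we also have an exact sequence
\[
0\to\CO_Y(M-C-2H)\to\cI'(M-C-H)\to\CO_H(eB'-B')\otimes\CO_Y(-H)\to0 .
\]
Its outer terms have vanishing $H^1$ by (3) and (2). Hence some section $F$ of $\cI(M)$ has divisor $A+2B+B'$ on $C$ and divisor $2eB+eB'$ on $H$. By (3), we may assume that $C'=V(F)$ is smooth along $A$.

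The curve $C'$ meets $H$ only in $B\cup B'$. Near such a point $q$ we have $F=uh^a+vf^{ae_q}$ with $a\in\{1,2\}$, and $u,v$ are units because of the prescribed divisors. Thus $f^{2e_q}/h^2$ is a unit of $\CO_{C',q}$. The canonical rational section of $2(D-H)$ is therefore regular on $C'$, with zero scheme $2eA$.
\end{proof}

We will also use the following fact about algebraic groups.

\begin{lemma}\label{lem:sums}
Let $\xi\colon U\to G$ be a morphism from an irreducible variety to a connected commutative algebraic group. Suppose that the differences $\xi(u)-\xi(u')$ generate a dense subgroup. Let $\Omega\subset U\times U$ be dense and open. For all large $r$, every element of $G$ can be written as $\xi(u_1)+\cdots+\xi(u_r)$ with $(u_i,u_j)\in\Omega$ for all $i\neq j$.
\end{lemma}
\begin{proof}
After a translation, $0\in\xi(U)$. The closures of the images of the sum maps $U^r\to G$ form an increasing chain of irreducible sets. This stabilizes at a closed subgroup, which must be $G$. So the sum map is dominant for all $r\geq r_0$, say.

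For $r\geq3r_0$, split the indices into three blocks of size at least $r_0$. In the corresponding powers of $U$, choose dense open sets $V_1,V_2,V_3$ on which the sum maps are flat. Any fiber $Z$ of $V_1\times V_2\times V_3\to G$ is nonempty, since the image of each $V_i$ is dense and open. The projection of $Z$ to two of the factors is a base change of the third sum map, so it is open. Each condition $(u_i,u_j)\in\Omega$ involves at most two blocks, and hence defines a dense open subset of $Z$.
\end{proof}

\subsection{Addition}
The uniformity in the following statement will be essential.

\begin{proposition}\label{prop:add}
Let $A$ and $A'$ have disjoint supports, and bidegrees $(t,s)$ and $(t',s')$ on curves $T$ and $T'$. Then $L$ cuts out $A+A'$ on a curve tangent to $T$ along $A$ and to $T'$ along $A'$, with a bidegree depending only on $t,s,t',s'$ and $\deg A/\deg A'$.
\end{proposition}
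\begin{proof}
By Lemma \ref{lem:lift}, we may assume that $T$ and $T'$ are smooth and meet transversally, away from $A+A'$. Write $A=\alpha Z$ and $A'=\alpha'Z'$, where $sZ\in|sL|_T|$ and $s'Z'\in|s'L|_{T'}|$. For a small rational $\eta>0$, choose positive integers $e,e'$ and define $k,\kappa$ by
\[
\frac{e}{e'}=\frac{\alpha(1-\eta)}{\alpha'(1-2\eta)},\qquad k=2et+e't',\qquad \kappa=\eta k.
\]
The ratio $e't'/k$ has a positive limit as $\eta\to0$, so we may fix $\eta<1/2$ with $e't'>3\kappa$. Scaling $(e,e')$, we make $k$ and $\kappa$ large multiples of $ss'$.

Let $g$ be a section of $(k-2\kappa)L|_T$ with divisor $(k-2\kappa)Z$, and $g'$ a section of $(k-\kappa)L|_{T'}$ with divisor $(k-\kappa)Z'$. Let $h$ be a general form of degree $\kappa$ with $gh=g'$ on $T\cap T'$. Then $H=V(h)$ is smooth, is transversal to $T+T'$, and misses $A+A'$. The sections $gh^2$ and $g'h$ glue to a section of $kL$ on $T+T'$.

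Lemma \ref{lem:exchange} now applies with $D=eT+e'T'$, $M=kL$, $B=H\cap T$, and $B'=H\cap T'$. It shows that
\[
e(k-2\kappa)Z+e'(k-\kappa)Z'
\]
has bidegree $(k,\,2(et+e't'-\kappa))$ on a curve with the required tangent lines. This cycle is a positive multiple of $A+A'$. All numerical choices depended only on the stated data.
\end{proof}

\subsection{Descent from Blowups}
By a \emph{center} we mean a finite scheme $V(a,b)\subset X$, where $a,b$ are forms of degrees $\alpha>\beta$. Let $Y$ be the blowup of $X$ along disjoint centers $V(a_i,b_i)$, with exceptional Cartier divisors $E_i$. Locally over $X$ it is a hypersurface in $X\times\PP^1$. So $Y$ is integral and Cohen--Macaulay, and its nontrivial fibers over $X$ are lines. It is smooth if the centers are reduced. We omit pullbacks from the notation.

The forms $a_i,b_i$ induce sections $\tilde a_i,\tilde b_i$ of $\alpha_iL-E_i$ and $\beta_iL-E_i$ without common zeros. We call a class $xL-\sum s_iE_i$ \emph{admissible} if all $s_i>0$ and $x>\sum s_i\alpha_i$. Admissible classes are ample, because each $\alpha_iL-E_i$ is globally generated and $mL-\sum E_i$ is ample for large $m$. We say that $A$ is \emph{admissible on $Y$} if it misses the centers and is cut out by an admissible class on a curve of admissible class.

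\begin{proposition}\label{prop:descent}
Let $Y$ be a blowup of $X$ along reduced centers, and $M_1,M_2$ admissible classes on $Y$. Let $Y'\to Y$ be the blowup along further centers $V(a_j,b_j)$, not necessarily reduced, with exceptional divisors $E_j'$. Let $\tilde C\in|M_1-\sum\mu_jE_j'|$ be a reduced curve that misses each $V(\tilde b_j)\cap E_j'$. If $A$ misses all centers and $M_2$ cuts out $A$ on $\tilde C$, then $A$ is admissible on $Y$.
\end{proposition}
\begin{proof}
The curve $\tilde C$ contains no line in $E_j'$. So it maps finitely onto a reduced curve $C\in|M_1|$, and isomorphically away from the new centers. Set $G=\ker(\Pic C\to\Pic\tilde C)$. After scaling $M_2$ and $A$, we may assume that $A$ is integral and that
\[
\theta=M_2|_C-A\in G.
\]
Write $x_i$ for the coefficient of $L$ in $M_i$.

\emph{Step 1: generators for $G$.}
Trivialize $L$ near the centers. Near the $j$th center, $\CO_{\tilde C}=\CO_C[z_j]$ with $z_j=a_j/b_j$. Let $\Lambda_j$ be the quotient of this ring by the conductor, a finite-dimensional $\KK$-algebra. Then $G$ is a quotient of $\prod\Lambda_j^*$.

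Fix $j$, and drop it from the notation. For a general form $\lambda$ of degree $\alpha-\beta$, the scheme
\[
W_\lambda=\tilde C\cap V(\tilde a+\lambda\tilde b)
\]
is reduced and avoids any given finite set. It is nonempty, since $\alpha>\beta$ and $\tilde C$ has no component in $V(\tilde b)$. The curve $V(\tilde a+\lambda\tilde b)$ maps isomorphically to $V(a+\lambda b)\subset X$. It misses the other exceptional divisors, and $\tilde b$ has no zeros on it, so $E'\sim\beta L$ there. Thus $W_\lambda$ has bidegree $(\alpha,x_1-\mu\beta)$ on a curve that is transversal to $C$ along $W_\lambda$.

Up to sign, the class of $W_\lambda-W_{\lambda'}$ in $\Pic C$ is the image of $(z+\lambda)/(z+\lambda')\in\Lambda^*$. We claim that these ratios generate a dense subgroup of $\Lambda^*$. The Lie algebra $\mathfrak s\subset\Lambda$ of its closure contains $\lambda'/(z+\lambda)$ for every $\lambda'$ and general $\lambda$. Differentiating repeatedly in $\lambda$ at a general $\lambda_0$, we see that $\mathfrak s$ contains the span $\Lambda'$ of all nonempty products of elements $\lambda'/(z+\lambda_0)$. Now $\Lambda'$ is closed under multiplication and contains a unit of $\Lambda$. It therefore contains $1$, and the inverse of each of its elements that is a unit of $\Lambda$. Hence it contains $\lambda'/\lambda''$ and $(z+\lambda_0)/\lambda''$ for general $\lambda''$. These generate $\Lambda$ because $L$ is very ample. So $\mathfrak s=\Lambda$, proving the claim.

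\emph{Step 2: bounded representatives.}
Let $\gamma\in G$. In this step, \emph{fixed} means independent of $\gamma$. Apply Lemma \ref{lem:sums} to the space of general tuples $(\lambda_j,\lambda_j')_j$. We obtain
\[
\gamma=\sum_{i=1}^r(W_i-W_i'),
\]
where $r$ is fixed and the $W_i,W_i'$ are sets as in Step 1, with fixed cardinalities and bidegrees. They are pairwise disjoint, and miss $A$ and the exceptional divisors.

By Lemma \ref{lem:lift}, $L$ cuts out $W_i'$ on a smooth curve $H_i$ that is transversal to $C$ and misses the centers. We take its degree to be a fixed large multiple of $x_2$. Since $C|_{H_i}\sim x_1L$, the complement $W_i''=(C\cap H_i)\setminus W_i'$ also has a fixed bidegree on $H_i$. Choosing the $H_i$ in turn, we make each $W_i''$ disjoint from $A$ and from all the other sets. Then
\[
B=\sum_i(W_i+W_i'')\quad\text{satisfies}\quad \CO_C(B)=\gamma+wL,
\]
where $w=\sum\deg H_i$ is a fixed multiple of $x_2$.

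By Proposition \ref{prop:add} and Lemma \ref{lem:lift}, the set $B$ lies on a smooth curve $H$ with $n_0B\sim n_1L|_H$ for fixed positive integers $n_0,n_1$. Both results preserve tangent lines, so we may take $H$ transversal to $C$, and disjoint from $A$ and the centers. We take its degree $\kappa$ to be a fixed multiple of $x_2$, so large that $B'=(C\cap H)\setminus B$ is nonempty.

\emph{Step 3: conclusion.}
Let $e$ be a large multiple of $n_0x_2$. Define an integer $N$ and a class $M$ by
\[
Nx_2+w+\kappa=e\,(x_1+n_1/n_0),\qquad M=NM_2+(w+\kappa)L.
\]
Apply Step 2 with $\gamma=N\theta$. Then $M|_C\sim NA+2B+B'$ and $M|_H\sim2eB+eB'$. Conditions (2) and (3) of Lemma \ref{lem:exchange} hold for $D=eC$ and large $e$, since $\kappa$ is fixed and $M_2$ is ample. So $eM_1-\kappa L$ cuts out $A$ on a curve in $|M|$. Both classes are admissible for large $e$.
\end{proof}

\begin{proposition}\label{prop:remove}
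If $A$ is admissible on a blowup $Y$ of $X$ along reduced centers, then $A\in\cC(X)$.
\end{proposition}
\begin{proof}
We use induction on the number of centers; if there are none, Lemma \ref{lem:lift} applies. Let $M_2$ cut out $A$ on $C=V(f)\in|M_1|$, with both classes admissible. Let $V(a,b)$ be the last center and $E$ its exceptional divisor. Write $M_i=M_i'-s_iE$, where $M_i'$ comes from the blowup $Y_0$ along the other centers, and let $x_i$ be the coefficient of $L$.

Replace $a$ by a general $a+\lambda b$. Then $H=V(\tilde a)$ misses $A$ and the other exceptional divisors, and has no component in common with $C$. After replacing $M_2$ and $A$ by multiples, we may assume that:
\begin{itemize}
\item $A$ is the zero scheme of a section $g$ of $M_2|_C$;
\item $M_2-M_1$ is very ample with vanishing $H^1$;
\item $x_2-s_2\beta=e(x_1-s_1\alpha)$ for an integer $e>0$.
\end{itemize}
Put $s=es_1$ and $M=M_2+sH$. Near $H$ we have $E\sim\beta L$, so the last condition says that $M-eM_1$ has a nowhere vanishing section $u$ near $H$.

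The sections $g\tilde a^s$ on $C$ and $uf^e$ on $sH$ both vanish on the scheme $C\cap sH$. They therefore glue, and the result lifts to a section $F$ of $M$. The lifts have base locus $A\cup(C\cap H)$. For a general lift, $V(F)$ is reduced, is smooth along $A$, and misses $V(\tilde b)\cap E$.

Near $H$ we have $F=uf^e+\tilde a^sg_1$ with $g_1|_C=g$. Thus $f^e/\tilde a^s=-g_1/u$ is a unit on $V(F)$ at each point of $V(F)\cap H\subset C$. It follows that $eM_1-sH=eM_1'-s\alpha L$ cuts out $A$ on
\[
V(F)\in|M_2'+s\alpha L-(s_2+s)E|.
\]
The classes $eM_1'-s\alpha L$ and $M_2'+s\alpha L$ are admissible on $Y_0$. By Proposition \ref{prop:descent}, $A$ is admissible on $Y_0$.
\end{proof}

\subsection{Subtraction}

\begin{proposition}\label{prop:sub}
Let $B$ be a reduced center disjoint from $A$. If $A+B\in\cC(X)$, then $A\in\cC(X)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a pencil.}
By Lemma \ref{lem:lift}, and after rescaling $A$, there is a smooth curve $C_0=V(f)$ of large degree $t$ with
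\[
L|_{C_0}\sim_\QQ A+\epsilon B,\qquad\epsilon>0.
\]
Write $B=V(h_1,h_0)$ with degrees $\kappa_1>\kappa_0$. After adding a general multiple of $h_0$ to $h_1$, the curve $H_1=V(h_1)$ is smooth, is transversal to $C_0$, and misses $A$. Since $t$ is large, the section $f/h_0$ on $H_1$ extends to a form $f_1$ of degree greater than $\kappa_1$. So $B'=(C_0\cap H_1)\setminus B$ is the reduced center $V(f_1,h_1)$.

Let $h_2$ be a general form of degree $\kappa_2=t-\kappa_1$. Put $H_2=V(h_2)$ and $B''=C_0\cap H_2$. We claim that $V(f+\lambda h_1h_2)$ is integral for every $\lambda\in\KK$. Indeed, suppose that $V(f+h_1h)=\Gamma+\Gamma'$ with $\Gamma,\Gamma'$ nonzero and effective. The Hodge index theorem gives
\[
\Gamma\cdot\Gamma'\geq(L\cdot\Gamma)(L\cdot\Gamma')/d\geq(td-1)/d>1.
\]
So the curve has two singular points, or a singular point that is not a node. These points lie off $H_1$, which the curve meets transversally. As $\kappa_2$ is large, forms of degree $\kappa_2$ have arbitrary $2$-jets at any two points. Hence the forms $h$ in question have codimension at least two, and a general line through the origin avoids them. This proves the claim.

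\emph{Step 2: a nef class.}
For a large integer $m$, let $Y$ be the blowup of $X$ along the centers $B$, $B'$, and $V(f^m,h_2^{m-1})$, with exceptional divisors $E,E',E''$. We identify $C_0,H_1,H_2$ with their strict transforms. The rational section
\[
\varphi=f^m/(h_1^mh_2^{m-1})
\]
of $\kappa_2L$ has divisor $\Delta_0-\Delta$ on $Y$, where
\[
\Delta_0=\dv(f^m)-m(E+E')-E'',\qquad \Delta=\dv(h_1^mh_2^{m-1})-m(E+E')-E''.
\]
These are disjoint effective Cartier divisors with supports $C_0$ and $H_1\cup H_2$. In particular, $\Delta_0\sim\kappa_2L$ near $C_0$, and $-\Delta\sim\kappa_2L$ near $\Delta$.

Put $\rho=1-\epsilon\kappa_0\kappa_1/t=\deg A/(td)>0$ and $c=\kappa_2/\rho$, and define
\[
W=c\epsilon\Big(\frac{\kappa_0}{t}(E+E')-E\Big),\qquad P=\Delta_0+W.
\]
On $H_1$ we have $E+E'\sim tL$ and $E\sim\kappa_0L$. On $C_0$ we have $E+E'\sim\kappa_1L$ and $\epsilon E\sim_\QQ L-A$. Therefore
\begin{equation}\label{eq:P}
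P|_{H_1}\sim_\QQ0,\qquad P|_{H_2}\sim_\QQ0,\qquad P|_{C_0}\sim_\QQ cA.
\end{equation}
We claim that for large $m$, the class $P$ is big and has positive degree on every integral curve other than $H_1,H_2$.

To see this, let $Y_0$ be the blowup of the reduced set $B\cup B'\cup B''$, with exceptional divisors $E,E',E_0$. It does not depend on $m$. The pencil of Step 1 defines a fibration of $Y_0$ with fiber class $\Phi=tL-E-E'-E_0$, whose only reducible fiber is $H_1+H_2$. The class $W_0=W+E_0/2$ has degree zero on $H_1$, and positive degree on $H_2$ and $\Phi$. So
\[
P_0=\tfrac m2\Phi+W_0
\]
is big for large $m$. Write it as an ample plus an effective class for one value of $m$, and then increase $m$. This shows that $P_0$ is eventually positive on every integral curve except $H_1$.

On a common resolution of $Y$ and $Y_0$, we have
\[
2(P-P_0)\sim_\QQ m(\dv h_1-E-E')+\big(m\dv h_2+(m-1)E_0-2E''\big).
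\]
Consider a prime divisor over $B''$ along which $f$ and $h_2$ have orders $y_1$ and $y_2$. Its coefficient on the right is
\[
my_2+(m-1)\min(y_1,y_2)-2\min(my_1,(m-1)y_2)\geq0.
\]
Thus the right side is effective, and is supported on $H_1$, $H_2$, and curves contracted in $X$. Finally, $P$ is positive on the exceptional lines of $Y$, since its coefficients at $E,E',E''$ are negative for large $m$. The claim follows.

Fix such an $m$. Since $-\Delta$ is positive on $H_1$ and $H_2$, Kodaira's lemma and the Nakai criterion show that $k_0P-\Delta$ is ample for large $k_0$. We fix $k_0$ so divisible that $k_0P$ is Cartier and that the relations \eqref{eq:P} become linear equivalences after multiplication by $k_0$.

\emph{Step 3: line bundles near $\Delta$.}
As $-\Delta$ is ample on $\Delta$, there is a $J_0\geq1$ with $H^1(\CO_\Delta(-J\Delta))=0$ for all $J\geq J_0$. Hence $\Pic(J\Delta)=\Pic(J_0\Delta)$ for these $J$. Set
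\[
G=\ker\big(\Pic(J_0\Delta)\to\Pic H_1\times\Pic H_2\big).
\]
Let $\cN$ be the nilradical of $\CO_{J_0\Delta}$, with $\cN^{l+1}=0$ and $l\geq1$. Let $G_i$ be the kernel of restriction to $V(\cN^i)$. Then $G/G_1$ is the torus of gluing data at $H_1\cap H_2$, and $G_i/G_{i+1}$ is a quotient of the vector group $H^1(\cN^i/\cN^{i+1})$. In particular, $G$ is connected.

For $j\in\{1,2\}$ and $1\leq i\leq l$, take general forms $w$ and $Q$ of degrees $1$ and $i\kappa_j-1$. Consider
\[
T=V(wQ+h_j^i),\qquad Z=V(w,h_j).
\]
The curve $T$ is smooth and misses $A$ and the centers. It is transversal to $H_j$ along $Z$, and $w$ has divisor $iZ$ on it. Let $\zeta$ be the Cartier divisor on $J\Delta$ with equation $w+h_j^i/Q$ near $Z$, and equation $1$ elsewhere. Choosing one pair $(w,Q)$ for each $(i,j)$, we obtain an element $\sum\zeta-lL$ of $G$.

We claim that the differences of these elements generate a dense subgroup. Varying $w$ gives the gluing data $(w(q)/w'(q))_{q\in H_1\cap H_2}$. These generate a dense subgroup of $G/G_1$, because the linear functions $w\mapsto w(q)$ are pairwise nonproportional. Changing $Q$ to $Q'$ gives an element of $G_i$, whose image in $G_i/G_{i+1}$ is represented by the principal parts
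\[
\big(1/Q(q)-1/Q'(q)\big)\,h_j^i/w,\qquad q\in Z.
\]
The functions $Q\mapsto1/Q(q)$ are linearly independent modulo constants, and closed subgroups of vector groups are linear subspaces. So we obtain the principal part $h_j^i/w$ at each single point of $Z$. As $w$ and $j$ vary, these simple poles at general points span $H^1(\cN^i/\cN^{i+1})$. This proves the claim.

Apply Lemma \ref{lem:sums} with $r$ divisible by $\kappa_2$, and put $u=rl/\kappa_2$. For each $\gamma\in G$, we obtain data $(T_\nu,Z_\nu,\zeta_\nu,w_\nu,i_\nu)$ as above with
\begin{equation}\label{eq:zeta}
\gamma-u\Delta=\sum_\nu\zeta_\nu\qquad\text{in }\Pic(J\Delta),\quad J\geq J_0,
\end{equation}
and with $T_\nu\cap Z_\mu=\emptyset$ for $\mu\neq\nu$. The number of curves, their degrees, and the exponents $i_\nu$ do not depend on $\gamma$.

\emph{Step 4: a curve on $Y$.}
The isomorphism class of $\mathcal F=\cI_{C_0}(-u\Delta-\sum T_\nu)$ does not depend on $\gamma$. We apply Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} and Castelnuovo--Mumford regularity, with the ample class $k_0P-\Delta$ and the nef class $P$. They give a $J\geq J_0$ such that $\mathcal F(kP-J\Delta)$ is globally generated, with vanishing $H^1$, for every multiple $k\geq Jk_0$ of $k_0$. Fix this $J$.

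Let $k$ be a large multiple of $k_0$, put $M=kP-u\Delta$, and use \eqref{eq:zeta} for the element $\gamma=kP|_{J_0\Delta}$ of $G$. Away from the exceptional divisors $M$ equals $xL$, where $x\to\infty$ with $k$. By \eqref{eq:zeta} and \eqref{eq:P}, $M$ has a section on $J\Delta\sqcup C_0$ with divisor $\sum\zeta_\nu+kcA$.

We extend this section over the curves $T_\nu$, one at a time, as
\[
w_\nu^{x-\sigma}s_\nu,
\]
where $s_\nu$ is a form of degree $\sigma$. The scheme on which the section is already defined meets $T_\nu$ in a finite scheme, of length bounded independently of $k$. On its part supported at $Z_\nu$, both sections vanish when $k$ is large. On the rest, the old section and $w_\nu$ are units, so gluing prescribes a nowhere vanishing restriction of $s_\nu$. We can therefore fix $\sigma>\max\deg T_\nu$, independently of $k$, so that the permitted forms $s_\nu$ exist and have no common zeros. We take $s_\nu$ general among them. Then $B_\nu=T_\nu\cap V(s_\nu)$ is a reduced center that misses $\Delta$, $C_0$, and the other $T_\mu$.

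By the choice of $J$, the resulting section lifts to $Y$. The base locus of the lifts is the finite set $A\cup\bigcup Z_\nu\cup\bigcup B_\nu$. So the divisor $\tilde C$ of a general lift is reduced, and misses any given finite subset of $E\cup E'\cup E''$. It is smooth along $A$ by global generation. It is smooth along $Z_\nu$ and $B_\nu$, where it is transversal to $H_1\cup H_2$ and to $T_\nu$, respectively.

\emph{Step 5: conclusion.}
On $\tilde C$, the section $\varphi$ has divisor $mkcA-\sum m_\nu Z_\nu$, with $m_\nu\in\{m-1,m\}$. The equation of $T_\nu$ has divisor $i_\nu(x-\sigma)Z_\nu+B_\nu$. Eliminating the $Z_\nu$, we obtain
\[
\Big(\kappa_2+\sum\epsilon_\nu\deg T_\nu\Big)L-\sum\epsilon_\nu B_\nu\sim_\QQ mkcA,\qquad \epsilon_\nu=\frac{m_\nu}{i_\nu(x-\sigma)}.
\]
Let $Y_1$ be the blowup of $X$ along the $B_\nu$, with exceptional divisors $F_\nu$. For large $k$, the classes
\[
M_1=xL-\sum F_\nu,\qquad M_2=\Big(\kappa_2+\sum\epsilon_\nu\deg T_\nu\Big)L-\sum\epsilon_\nu F_\nu
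\]
are admissible on $Y_1$. Blowing up the $B_\nu$ on $Y$ does not change $\tilde C$. Hence Proposition \ref{prop:descent} applies to $M_1$, a multiple of $M_2$, and the three centers of Step 2. So $A$ is admissible on $Y_1$, and Proposition \ref{prop:remove} completes the proof.
\end{proof}

\section{Cycles in Arbitrary Dimension}\label{sec:cycles}
We now allow $X$ to have any dimension $n$.

\subsection{A Moving Lemma}
We need a variant of \cite[Theorem 2.1]{Bar} in which the curves are smooth.

\begin{lemma}\label{lem:moving}
Let $\Sigma\subset X$ be finite. Let $z$ be an integral cycle that misses $\Sigma$ and is rationally equivalent to zero. Then $z$ is a sum of principal divisors on smooth complete intersection curves, with each divisor missing $\Sigma$.
\end{lemma}
\begin{proof}
Let $P_\Sigma(X)$ be the group generated by such divisors. We use induction on $n$, the case $n=1$ being trivial. The inductive hypothesis has the following consequence.

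\smallskip
$(*)$ \emph{Let $z_i$ be an integral cycle on a smooth hypersurface section $V(g_i)$ that misses $\Sigma$ and has class $c_iL^{n-1}$ there, with $c_i\in\ZZ$. If $\sum z_i$ has degree zero, then $\sum z_i\in P_\Sigma(X)$.}
\smallskip

\noindent Indeed, let $T$ be the intersection of $n-1$ general hyperplane sections. Then $z_i-c_i\,T\cdot V(g_i)$ lies in $P_\Sigma(X)$ by induction, and $\sum c_i\,T\cdot V(g_i)$ is the divisor of the function $\prod g_i^{c_i}$ on $T$.

First suppose that $\Sigma=\emptyset$. We may assume that $z=\dv\psi$ for a rational function $\psi$ on an integral curve $\Gamma$. We argue by induction on the number of point blowups needed to resolve $\Gamma$, for all polarized smooth $n$-folds at once. If at least two are needed, then after the first blowup $\dv\psi$ becomes a sum of principal divisors on smooth curves, which we push forward. So we may assume that the strict transform $\tilde\Gamma$ on a one-point blowup $\tilde X$ is smooth.

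Choose a smooth complete intersection surface in $\tilde X$ containing $\tilde\Gamma$ \cite{AK}, and on it a general curve residual to $\tilde\Gamma$ in a hypersurface section of large degree. The image of the two curves is a complete intersection $C=\Gamma\cup\Gamma'$ in $X$. It is generically reduced, hence reduced, and each of its singular points is resolved by one blowup. Extend $\psi$ by $1$ on $\Gamma'$.

Let $y$ be a singular point of $C$, let $\mathfrak m$ be the maximal ideal of $\widehat\CO_{X,y}$, and let $\CO'$ be the normalization of $\widehat\CO_{C,y}$. We claim that elements of $\mathfrak m\setminus\mathfrak m^2$ generate the unit group of the total ring of fractions of $\CO'$. Take general $u,v\in\mathfrak m$ and put $w=u/v$. Then $w$ has distinct values on the branches, and on each branch either $v$ or $w$ minus its value is a uniformizer. Hence $\CO'=\KK[[v]][w]$.

A unit of $\CO'$ is thus a polynomial in $w$ over $\KK[[v]]$. Modulo $v$, this polynomial is coprime to the characteristic polynomial of $w$. By adding a general monic multiple of the latter, we make it monic with separable reduction. By Hensel's lemma it is then a product of factors
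\[
w-\lambda=(u-\lambda v)/v,\qquad\lambda\in\KK[[v]].
\]
A suitable such factor also has order one on any chosen branch and order zero on the others. This proves the claim.

Approximate these elements, modulo a high power of $\mathfrak m$, by forms with smooth zero loci that miss the other singular points of $C$. After dividing $\psi$ by a product of integer powers of such forms, we obtain a unit at every singular point. What remains is a quotient of two forms that do not vanish at the singular points. We may alter them by general elements of the ideal of $C$ to make their zero loci smooth. So $\dv\psi=\sum\pm\,C\cdot V(g_i)$ with all $V(g_i)$ smooth, and $(*)$ applies.

For general $\Sigma$, write $z=\sum\dv\psi_i$ on smooth complete intersection curves $T_i$. For $y\in\Sigma$, let $n_{iy}$ be the coefficient of $y$ in $\dv\psi_i$, so that $\sum_in_{iy}=0$. Let $g_y$ be a general form of a fixed large degree vanishing at $y$, and $g$ a general form of that degree. The divisor of $\psi_i\prod_y(g/g_y)^{n_{iy}}$ on $T_i$ misses $\Sigma$. Subtracting these divisors from $z$ leaves
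\[
\sum_y\Big(\sum_in_{iy}\,T_i\cdot V(g_y)\Big)-\sum_{i,y}n_{iy}\,T_i\cdot V(g).
\]
Each cycle in parentheses misses $\Sigma$, so $(*)$ applies again.
\end{proof}

Let $\cB$ be the collection of reduced finite schemes $V(f_1,\ldots,f_n)$ for which $f_1,\ldots,f_{n-1}$ define a smooth complete intersection curve and $\deg f_n>\deg f_i$ for $i<n$. By Bertini's theorem, every finite set $Z$ has a \emph{residual} set $W$, with $Z\sqcup W\in\cB$, that avoids any given finite set. The next argument follows a familiar pattern from the theory of Euler class groups; compare \cite{BS}.

\begin{lemma}\label{lem:chain}
Let $\Sigma$ and $W$ be disjoint finite sets with $[W]=cL^n$ in $\CH_0(X)$ for an integer $c\geq2$. Then $W$ is joined to $\emptyset$ by a chain of finite subsets of $X\setminus\Sigma$, in which each step adds or removes a member of $\cB$ disjoint from the remaining points.
\end{lemma}
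\begin{proof}
All sets below lie in $X\setminus\Sigma$. Write $Z\approx Z'$ if $Z$ and $Z'$ are joined by such a chain. If $Z_1$ is residual to $Z$ and $Z_2$ is residual to $Z_1$, both general, then
\[
Z\approx Z\sqcup Z_1\sqcup Z_2\approx Z_2.
\]
So every class has a representative avoiding a given finite set. Moreover, $Z'\approx Z''$ implies $Z\sqcup Z'\approx Z\sqcup Z''$ whenever these unions are disjoint: move $Z$ off the chain as above, run the chain, and move it back. Thus disjoint union makes the set of classes an abelian group, with inverses given by residual sets.

Consider the homomorphism from integral cycles on $X\setminus\Sigma$ to this group that sends each point to its class. It sends a finite set to its class and kills the members of $\cB$. It also kills each principal divisor on a smooth complete intersection curve $T$. Indeed, replace every point, counted with multiplicity, by the negative of a general residual set on $T$. This gives a difference of two linearly equivalent reduced divisors on $T$, and these have a common residual set.

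Let $B\in\cB$ be cut out by general forms of degrees $1,\ldots,1,c$. By Lemma \ref{lem:moving}, the homomorphism kills $W-B$. Hence $W\approx\emptyset$.
\end{proof}

\subsection{The Criterion}

\begin{theorem}\label{thm:cycles}
For a nonzero effective cycle $A$ on $X$, the following are equivalent:
\begin{enumerate}
\item The class of $A$ in $\CH_0(X)_\QQ$ is a multiple of $L^n$.
\item A positive multiple of $A$ is the cycle of a finite scheme $V(f_1,\ldots,f_n)$, for some forms $f_i$.
\item $A\in\cC(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1). We show by induction on $n$ that (1) implies (3); this is immediate for $n=1$. We first claim that for every $B\in\cB$ and every nonzero effective cycle $A'$ disjoint from $B$,
\begin{equation}\label{eq:addsub}
A'\in\cC(X)\iff A'+B\in\cC(X).
\end{equation}
For $n=2$, this follows from Propositions \ref{prop:add} and \ref{prop:sub} and Lemma \ref{lem:lift}.

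Let $n\geq3$, and suppose that one of the two cycles is cut out on a smooth complete intersection curve $T$. Let $T'$ be such a curve for $B$. The reduced curve $T\cup T'$ has embedding dimension at most two, so it lies on a smooth hypersurface section $X_1$, say of degree $t$, by \cite{AK}. On the $(n-1)$-fold $X_1$, the curve $T$ is the zero scheme of $n-1$ forms, of degrees $t_1,\ldots,t_{n-1}$. The excess bundle is $N_{T/X}/N_{T/X_1}\cong tL|_T$. The excess intersection formula \cite[\S6.3, \S14.1]{Ful} gives
\[
t_1\cdots t_{n-1}\,L^{n-1}=t\,(L\cdot T)\qquad\text{in }\CH_0(X_1).
\]
The same applies to $T'$. Thus $B$, $A'$, and $A'+B$ all have classes proportional to $L^{n-1}$ on $X_1$. By induction, $A'$ and $A'+B$ lie in $\cC(X_1)\subset\cC(X)$. This proves \eqref{eq:addsub}.

Now assume (1). After scaling, $A$ is integral and its class in $\CH_0(X)$ is an integer multiple of $L^n$. Let $\Sigma$ be its support, and choose a smooth complete intersection curve through $\Sigma$. On this curve, some form of large degree has divisor $A+W$, with $W$ reduced and disjoint from $\Sigma$. Then $A+W\in\cC(X)$, and Lemma \ref{lem:chain} applies to $W$. Using \eqref{eq:addsub} at each step of the chain from $W$ to $\emptyset$, we conclude that $A\in\cC(X)$.
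\end{proof}

Theorem \ref{thm:main1} follows by taking $A=\sum a_ip_i$.

\section{Khovanskii-Finite Valuations}\label{sec:val}
We use the terminology of \cite[\S2]{IW}. A valuation $\nu$ on $R$, trivial on $\KK$ and with values in an ordered lattice, has \emph{full rank} if its values generate a group of rank $n+1$. It is \emph{homogeneous} if the value of each element is the least value of its homogeneous components. Such a valuation induces one on $\KK(X)$ with value group $\ZZ^n$ and residue field $\KK$. The center of the latter is a closed point of $X$, which we call the center of $\nu$.

A subsemigroup of a lattice is finitely generated exactly when it generates a closed rational polyhedral cone \cite[Lemma 2.11]{IW}. In particular, Khovanskii-finiteness is unchanged when $L$ is replaced by a power.

\begin{theorem}\label{thm:kf}
Conditions \textup{(1)--(4)} of Theorem \ref{thm:main2} are equivalent.
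\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{thm:cycles}, and (4) implies (1).

Assume (2); we argue as in \cite{AKL}. We may suppose that $L$ is very ample. Theorem \ref{thm:cycles} gives forms $f_i$ of degrees $t_i$ such that $X_i=V(f_1,\ldots,f_i)$ is smooth for $i<n$, and $f_n$ has divisor $dt_1\cdots t_n\,p$ on $X_{n-1}$. Let $\nu$ be the valuation of the flag $X\supset X_1\supset\cdots\supset X_{n-1}\supset\{p\}$. Consider a linear form that does not vanish at $p$, together with $f_1,\ldots,f_n$. Their values, divided by their degrees, are
\[
0,\quad \mathbf e_1/t_1,\ \ldots,\ \mathbf e_{n-1}/t_{n-1},\quad dt_1\cdots t_{n-1}\,\mathbf e_n.
\]
These points span a simplex of volume $d/n!$. The Newton--Okounkov body contains this simplex and has the same volume \cite[Theorem A]{LM}, so the two coincide. The cone of $S(R,\nu)$ is therefore generated by $n+1$ elements of the semigroup, and (4) follows.

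Finally, assume (1); we use the degeneration of \cite{And}. After passing to a power of $L$, the semigroup $S(R,\nu)$ is generated in degree one. Choose a basis $s_0,\ldots,s_N$ of $R_1$ with strictly increasing values. By subduction, each homogeneous $s\in R$ is a combination of monomials in the $s_i$ of value at least $\nu(s)$. So the $s_i$ embed $X$ in $\PP^N$, with $p=(1:0:\cdots:0)$.

The associated graded ring of $\nu$ is a domain $\KK[x_0,\ldots,x_N]/I_0$ of dimension $n+1$, in which $x_0\neq0$. Choose finitely many generators of $I_0$ that are homogeneous for the grading by values. Each lifts to an equation of $X$ after adding monomials of larger value. Let $\ell\colon\ZZ^n\to\ZZ$ be a linear map that is positive on the finitely many resulting differences of values, and on $\nu(s_i/s_0)$ for $i>0$. Put $\omega_i=\ell(\nu(s_i/s_0))$, and let $\mathcal X\subset\PP^N\times\mathbb A^1$ be the closure of
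\[
\big\{\big((\tau^{-\omega_i}s_i(y))_i,\tau\big)\ \big|\ y\in X,\ \tau\neq0\big\}.
\]
Its fiber over $0$ lies in $V(I_0)$, and so meets $\{x_0=0\}$ in dimension less than $n$.

Intersect $\mathcal X$ with a general linear space of codimension $n$. Over a neighborhood $U$ of $0$, the result is a curve that is finite over $U$ and on which $x_0\neq0$. The map $((x_i),\tau)\mapsto((\tau^{\omega_i}x_i),\tau)$ pushes it forward to a one-cycle on $X\times U$. The general fiber of this cycle is a linear section of $X$, and its fiber over $0$ is supported at $p$. These fibers are rationally equivalent, which proves (2).
\end{proof}

\begin{corollary}\label{cor:tropical}
The variety $X$ has an embedding by a power of $L$ whose tropicalization contains a prime cone of maximal dimension if and only if $L^n=d[p]$ in $\CH_0(X)_\QQ$ for some $p\in X$.
\end{corollary}
\begin{proof}
By \cite[Theorem 1]{KM}, such a cone gives a Khovanskii-finite full rank homogeneous valuation on the homogeneous coordinate ring. That ring shares a Veronese subring with $R$. Conversely, such a valuation on $R$ has a Khovanskii basis in degree one on a suitable Veronese subring. This gives a maximal prime cone by \cite[Theorem 2]{KM}. Now apply Theorem \ref{thm:kf}.
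\end{proof}

\begin{corollary}\label{cor:examples}
The conditions of Theorem \ref{thm:main2} hold at every point if and only if $\CH_0(X)_\QQ\cong\QQ$. In particular, they do so if $X$ is rationally connected. They hold at some point if $X$ is a K3 surface or an abelian variety.
\end{corollary}
\begin{proof}
The first two claims are immediate from condition (2). On a K3 surface, $L^2$ is a multiple of the class of any point on a rational curve \cite{BV}. On an abelian variety, a translate of $L$ is symmetric, and the top power of a symmetric class is a multiple of the class of the origin \cite{Bea}.
\end{proof}

\begin{remark}
For a complex surface with $p_g=q=0$, Corollary \ref{cor:examples} shows that Bloch's conjecture is equivalent to every point being the set-theoretic intersection of two hypersurface sections. The conjecture holds, for example, for Enriques surfaces \cite{BKL}. A proof in general is announced in the preprint \cite{OAI}, which we do not use.
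\end{remark}

Our arguments use the smoothness of $X$, and give no useful bound on the degrees of the equations. The singular rational curves of \cite{IW} show that the ordinary Chow group cannot suffice without smoothness. This suggests the following problem.

\begin{problem}
Does Theorem \ref{thm:cycles} hold for cycles in the smooth locus of a singular projective variety, with $\CH_0$ replaced by the Chow group of Levine and Weibel?
\end{problem}

\begin{thebibliography}{BKL76}

\bibitem[And13]{And} D.~Anderson. Okounkov bodies and toric degenerations. \emph{Math. Ann.} 356 (2013), 1183--1202.

\bibitem[AKL14]{AKL} D.~Anderson, A.~K\"uronya, and V.~Lozovanu. Okounkov bodies of finitely generated divisors. \emph{Int. Math. Res. Not.} (2014), 2343--2355.

\bibitem[Bar96]{Bar} R.~Barlow. Complete intersections and rational equivalence. arXiv:alg-geom/9608015.

\bibitem[Bea86]{Bea} A.~Beauville. Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne. \emph{Math. Ann.} 273 (1986), 647--651.

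\bibitem[BV04]{BV} A.~Beauville and C.~Voisin. On the Chow ring of a K3 surface. \emph{J. Algebraic Geom.} 13 (2004), 417--426.

\bibitem[BS00]{BS} S.~M.~Bhatwadekar and R.~Sridharan. The Euler class group of a Noetherian ring. \emph{Compositio Math.} 122 (2000), 183--222.

\bibitem[BKL76]{BKL} S.~Bloch, A.~Kas, and D.~Lieberman. Zero cycles on surfaces with $p_g=0$. \emph{Compositio Math.} 33 (1976), 135--145.

\bibitem[Ful98]{Ful} W.~Fulton. \emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem[HK15]{HK} M.~Harada and K.~Kaveh. Integrable systems, toric degenerations and Okounkov bodies. \emph{Invent. Math.} 202 (2015), 927--985.

\bibitem[IW18]{IW} N.~Ilten and M.~Wrobel. Khovanskii-finite valuations, rational curves, and torus actions. arXiv:1807.08780.

\bibitem[KM19]{KM} K.~Kaveh and C.~Manon. Khovanskii bases, higher rank valuations, and tropical geometry. \emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 292--336.

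\bibitem[KA79]{AK} S.~Kleiman and A.~Altman. Bertini theorems for hypersurface sections containing a subscheme. \emph{Comm. Algebra} 7 (1979), 775--790.

\bibitem[Laz04]{Laz} R.~Lazarsfeld. \emph{Positivity in Algebraic Geometry I}. Springer, 2004.

\bibitem[LM09]{LM} R.~Lazarsfeld and M.~Musta\c t\u a. Convex bodies associated to linear series. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 783--835.

\bibitem[Mur94]{Mur} M.~P.~Murthy. Zero cycles and projective modules. \emph{Ann. of Math.} 140 (1994), 405--434.

\bibitem[MS76]{MS} M.~P.~Murthy and R.~G.~Swan. Vector bundles over affine surfaces. \emph{Invent. Math.} 36 (1976), 125--165.

\bibitem[Ope26]{OAI} OpenAI. Bloch's conjecture for surfaces with $p_g=0$. Preprint, 2026, \url{github.com/openai/math}.

\end{thebibliography}

\end{document}
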